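\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}

\newenvironment{proof}[1][Proof]{\paragraph{\it #1.}}{\hfill$\square$\vskip0.4cm}
\newenvironment{remark}{\paragraph{\it Remark.}}{\vskip0.4cm}
\newenvironment{example}{\paragraph{\it Example.}}{\vskip0.4cm}

\newcommand{\M}{{\cal M}}
\newcommand{\N}{{\cal N}}
\newcommand{\K}{{\cal K}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\cM}{{\bar\M}}
\newcommand{\calO}{{\cal O}}
\newcommand{\calL}{{\cal L}}
\newcommand{\calC}{{\cal C}}
\newcommand{\g}{{\mathfrak g}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
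\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Ample cone, birational models and uniqueness\\
of the compactified moduli of Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\M$ be the moduli space of semistable Higgs bundles on a curve of genus at
least two, for any semisimple group and any topological type. Its
compactification $\cM=\M\cup Z$, due to Hausel and Simpson, is known to be
projective. We determine the ample cones of $\cM$ and $Z$ by a closed formula.
We prove that both varieties are Mori dream spaces and find all their Mori
chambers. Finally we prove a converse to Hausel's theorem: $\cM$ is
characterized by its anticanonical divisor and by the double pole of the
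symplectic form at infinity.
\end{abstract}

\section{Introduction}

Higgs bundles on a Riemann surface $\Sigma$ of genus $g\geq 2$ first appeared in
Hitchin's study of the self-duality equations \cite{hitchin1}. Their moduli
space $\M$ carries a holomorphic symplectic form, and it fails to be compact
because the Higgs field can be rescaled. Adding a point at the end of each
unbounded $\C^*$ orbit produces a compactification $\cM=\M\cup Z$.

For rank two and fixed determinant of odd degree, Hausel \cite{hausel} proved
that $\cM$ and $Z$ are projective of Picard number two, that
$-K_\cM=(3g-2)Z$ is nef, and that $Z$ is a contact orbifold whose contact line
bundle is its normal bundle. More general constructions were given by Simpson
\cite{simpson2} and Schmitt \cite{schmitt}. Projectivity has since been proved
for all reductive groups by de Cataldo \cite{decataldo}, for flat connections by
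Felisetti and Mauri \cite{felisetti-mauri}, and for vector bundles in positive
and mixed characteristic by de Cataldo and Zhang \cite{decataldo-zhang}.

These theorems assert that an ample line bundle exists. Here we answer three
further questions, for every semisimple group, every topological type and every
$g\geq2$, so that $\M$ is in general singular. Which line bundles on $\cM$ are
ample? What are the other projective models of $\cM$? Do the properties found by
Hausel single out $\cM$ among the compactifications of $\M$?

For the first two questions we use variation of quotients
\cite{brion-procesi,thaddeus} and its relation to Mori theory \cite{hu-keel}.
The boundary of the ample cone is given by the largest weight of the determinant
line bundle at a fixed point of $\C^*$. These weights satisfy the
Arakelov--Milnor inequality of Biquard, Collier, Garc\'\i a-Prada and Toledo
\cite{bcgt}. That inequality gives the exact maximum when the adjoint bundle has
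trivial topological type. We find the exact maximum for every type, and the
correction term comes from a minuscule coweight.

For the third question we start with a compactification to which the $\C^*$
action is not assumed to extend. We correct the Liouville form by the
differential of a global function, so that the dual vector field extends over
the boundary. We then use the Hitchin fibration to see that the function was
constant.

\section{Statement of results}
\label{results}

The space $\M$ is defined in Section~\ref{higgs}. It may be any connected
component of the moduli space of semistable $G$-Higgs bundles, for $G$
semisimple, or a twisted form such as the moduli space of trace-free Higgs
bundles with fixed determinant of any degree.

\begin{notation} Let
\begin{itemize}
\item $\g=\g_1\oplus\dots\oplus\g_s$ be the Lie algebra, with $\g_i$ simple, and
let $n=(g-1)\dim\g$, so that $\dim\M=2n$;
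\item $Q$ be the space of forms $q=\sum a_i\kappa_i$, where $a_i\in\Q$ and
$\kappa_i$ is the Killing form of $\g_i$; we write $q\geq0$ or $q>0$ when this
holds for every $a_i$;
\item $\rho$ be half the sum of the positive coroots;
\item $\delta\in\pi_1(G_{\rm ad})$ be the topological type, viewed as a class of
coweights modulo coroots, and $\varpi$ the least dominant coweight in the class
$-\delta$; on each $\g_i$ it is zero or minuscule.
\end{itemize}
\end{notation}

Each $q\in Q$ gives a determinant class $\calL_q$ on $\cM$, normalized in
Section~\ref{higgs}. We write $L$ for the class of $Z$, and keep the same letters
for the restrictions to $Z$. Put
$$c(q)=q\bigl(\rho,\,(2g-2)\rho-\varpi\bigr).$$

\begin{theorem}\label{ample}
Let $V$ be $\cM$ or $Z$. Then $V$ is a normal $\Q$-factorial projective variety,
and $(q,b)\mapsto\calL_q+bL$ identifies $Q\oplus\Q$ with
$\Pic(V)_\Q=N^1(V)_\Q$. Moreover
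$$\calL_q+bL\ \mbox{ is ample}\quad\Longleftrightarrow\quad
q>0\ \mbox{ and }\ b>c(q).$$
Every nef rational class is semiample, and $-K_\cM=(n+1)Z$.
\end{theorem}

For a fixed point $x\in\M$ of $\C^*$, let $w_q(x)$ be the weight of $\calL_q$ at
$x$. Only finitely many linear functions of $q$ arise in this way.

\begin{theorem}\label{dream}
Both $\cM$ and $Z$ are Mori dream spaces. For each of them the effective cone
and the movable cone are equal to $\{q\geq0,\ b\geq0\}$, and the Mori chambers
are exactly the pieces into which the hyperplanes $b=w_q(x)$ cut this cone.
\end{theorem}

To state the converse we need a condition on the singularities at infinity.

\begin{definition}
A prime divisor $D$ on a normal variety $Y$ is {\em tame} if each point of $D$
has an analytic neighbourhood $\tilde Y/H$, where $\tilde Y$ is normal, $H$ is a
finite group acting freely in codimension one, and the reduced preimage
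$\tilde D$ of $D$ is a normal Cartier divisor.
\end{definition}

A suborbifold of codimension one in an orbifold is tame. So is any $\Q$-Cartier
prime divisor $D$ with $(Y,D)$ purely log terminal, by passing to the index one
cover \cite[5.20, 5.51]{kollar-mori}. Let $\omega$ be the holomorphic symplectic
form of $\M$.

\begin{theorem}\label{unique}
Let $Y=\M\cup D$ be a normal projective compactification of $\M$ whose boundary
is a tame prime divisor. Suppose that, for some integer $\ell\geq1$, the form
$\omega$ has a pole of order at most $\ell+1$ along $D$, and
$-K_Y\equiv(n\ell+1)D$. Suppose also that one of the following holds:
\begin{itemize}
\item[{\rm(a)}] $\ell=1$;
\item[{\rm(b)}] $-K_Y$ is nef and $Y$ is log terminal (for instance an orbifold).
\end{itemize}
Then the identity of $\M$ extends to an isomorphism $Y\cong\cM$. Conversely,
$\cM$ satisfies the hypotheses with $\ell=1$.
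\end{theorem}

The two conditions involving $\ell$ say that the leading term of $\omega$ is a
contact structure on $D$, with contact line bundle the $\ell$-th power of the
normal bundle. Examples show that neither the value of $K_Y$ nor, in case (a),
the irreducibility of the boundary can be omitted. We do not know whether the
conclusion holds when both (a) and (b) are dropped.

Section~\ref{quotients} contains general facts on $\C^*$ actions, and
Section~\ref{higgs} computes the divisor classes of $\M$. In
Section~\ref{nilpotent} we find the largest weight on the nilpotent cone.
Theorems~\ref{ample} and~\ref{dream} are proved in Section~\ref{kompakt}, along
with a consequence for flat connections. Theorem~\ref{unique} is proved in
Section~\ref{uniqueness}.

\section{Quotients by a $\C^*$ action}
\label{quotients}

The material of this section is standard in the smooth case, see
\cite{brion-procesi,thaddeus,hausel-villegas}. We give proofs because our spaces
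are singular and non-compact.

Let $X$ be a normal quasi-projective variety with a $\C^*$ action. A function
has {\em weight} $w$ if $f(\lambda x)=\lambda^wf(x)$. A section of a linearized
line bundle has weight $w$ if $s(\lambda x)=\lambda^w\,(\lambda\cdot s(x))$.
Assume that the ring $\calO(X)\neq\C$ is generated by finitely many functions of
positive weight, and that $X\to\Spec\calO(X)$ is proper. Let $N$ be the fibre
over the vertex. Then $x_0=\lim_{\lambda\to0}\lambda x$ always exists, and
$x_\infty=\lim_{\lambda\to\infty}\lambda x$ exists exactly when $x\in N$.

\subsection{Sections of given weight}

Let $\calL$ be a linearized $\Q$-line bundle. At a fixed point $x$ we define
$w(x)$ by requiring that $\lambda$ acts on the fibre as $\lambda^{-w(x)}$. For
$x\notin N$ we set $w(x_\infty)=+\infty$.

\begin{lemma}\label{sections}
Let $\calL$ be semiample, $b\in\Q$ and $x\in X$. Some positive power $\calL^k$
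has a section of weight $kb$ which is nonzero at $x$ if and only if
$$w(x_0)\leq b\leq w(x_\infty).$$
If $\calL$ is ample and $x$ is not fixed, then $w(x_0)<w(x_\infty)$.
\end{lemma}

\begin{proof}
A power $\calL^k$ has a homogeneous section $s_0$ which is nonzero at $x_0$. Its
weight is $kw(x_0)$. Its zero set is closed and invariant, so $s_0(x)\neq0$. If
$x\in N$ there is a similar section $s_\infty$ for $x_\infty$, and the monomials
in $s_0$ and $s_\infty$ realize every $b$ in the interval. If $x\notin N$ we use
monomials in $s_0$ and a function of positive weight which is nonzero at $x$.

Conversely let $s$ have weight $kb$, with $k$ sufficiently divisible and
$s(x)\neq0$. Along the orbit of $x$ the function $s/s_0$ is a nonzero multiple
of $\lambda^{k(b-w(x_0))}$. It is regular at $x_0$, so $b\geq w(x_0)$. The other
inequality is proved in the same way. Finally, if $w(x_0)=w(x_\infty)$, then all
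sections of $\calL^k$ are proportional along the orbit. For ample $\calL$ the
orbit is then a point.
\end{proof}

Suppose that $\calL$ is ample and that $b$ is not the weight at any fixed point.
By the lemma the semistable set for $(\calL,b)$ is
\begin{equation}\label{stable}
X^{\calL,b}=\{x\in X:\ w(x_0)<b<w(x_\infty)\}.
\end{equation}
It contains no fixed point, so it has a geometric quotient. Since $X$ is
projective over $\Spec\calO(X)$, this quotient is the normal projective variety
$\Proj\bigoplus_kH^0(X,\calL^k)_{kb}$, where the subscript is the weight. The
pair $(\calL,b)$ descends to an ample class on it. For large $b$ the quotient is
$(X\setminus N)/\C^*$.

\subsection{Orbits leaving a fixed point}

\begin{lemma}\label{upward}
For every fixed point $x$ there is a point $y$, not fixed, with $y_0=x$.
\end{lemma}

\begin{proof}
By Sumihiro's theorem $x$ has an invariant affine neighbourhood $\Spec R$. The
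graded domain $R$ contains $\calO(X)$, so it has elements of positive weight.
Hence $\Proj R_{\geq0}\to\Spec R_0$ is dominant. Being proper, it is surjective.
Its source is covered by the quotients of the open sets $\Spec R[a^{-1}]$, with
$a$ homogeneous of positive weight. So there are such an $a$ and a point $y$
with $a(y)\neq0$, at which all invariants take the same values as at $x$. In
particular $y$ is not fixed.

If $a'$ has negative weight, a monomial in $a$ and $a'$ is an invariant which
vanishes at $x$. Therefore $a'(y)=0$. It follows that $f(\lambda y)\to f(x)$ as
$\lambda\to0$, for every homogeneous $f\in R$.
\end{proof}

\section{The moduli space $\M$ and its divisors}
\label{higgs}

\begin{notation} For $i=1,\dots,s$ let
\begin{itemize}
\item $G_i$ be the simply connected group of $\g_i$, and $\hat G_i$ a connected
reductive group with derived group $G_i$ and $\hat G_i/G_i=\C^*$;
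\item $\Lambda_i$ be a line bundle on $\Sigma$;
\item $\M_i$ be the moduli space of semistable pairs $(E,\Phi)$, where $E$ is a
$\hat G_i$-bundle inducing $\Lambda_i$ and
$\Phi\in H^0(\Sigma,\ad E\otimes K_\Sigma)$, with $\ad E$ the associated bundle
with fibre $\g_i$;
\item $\Gamma_i=H^1(\Sigma,\mbox{centre of }G_i)$, which acts on $\M_i$ by
twisting.
\end{itemize}
We put $\M=(\prod\M_i)/\Gamma$ for a subgroup $\Gamma\subset\prod\Gamma_i$. The
loci $\Phi=0$ are denoted by $\N_i$ and $\N$.
\end{notation}

Every type $\delta$ is obtained for suitable $\hat G_i$ and $\Lambda_i$, and
every component of the moduli space of Higgs bundles for a semisimple group is
of the form $\M$. We use the following known facts. For the first three see
\cite{hitchin1,hitchin2,faltings,simpson1,beilinson-drinfeld}.

\begin{itemize}
\item $\M$ is a normal irreducible quasi-projective variety of dimension $2n$,
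and $\N$ is projective. Points are represented by polystable pairs, whose
adjoint Higgs bundles are polystable of degree zero.

\item The smooth locus has a symplectic form $\omega$, of weight one for the
action $(E,\Phi)\mapsto(E,\lambda\Phi)$. Thus $\omega=d\theta$, where
$\theta=i_\xi\omega$ and $\xi$ is the vector field generating the action.

\item The Hitchin map is a proper equivariant map onto $\C^n$, on which the
weights are positive. Its zero fibre, the nilpotent cone $N$, has dimension $n$.
The components of a general fibre are Lagrangian abelian varieties.

\item The stack of $\hat G_i$-bundles inducing $\Lambda_i$ is smooth with Picard
group $\Z$ \cite{biswas-hoffmann}. The line bundle
$$\K_i=\det R\Gamma(\Sigma,\ad E)^{-1}$$
defines an ample class on $\N_i$ \cite{drezet-narasimhan,faltings}.

\item The pairs with $E$ stable form an open subset of $\M_i$ whose complement
has codimension at least two, unless $g=2$, $G_i=SL_2$ and the degree is even.
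See \cite[Theorem II.6]{faltings}, and \cite{hitchin1} for rank two and odd
degree.

\item In the excluded case, blowing up the singular locus of $\M_i$ gives a
resolution with $b_1=0$ and $b_2=2$ \cite{felisetti-mauri}.
\end{itemize}

In particular Section~\ref{quotients} applies to $\M$. It also applies to
$\M\times\C$, where the coordinate $t$ has weight one. As in
\cite{hausel,simpson2,decataldo} we define
$$Z=(\M\setminus N)/\C^*,\qquad
\cM=\bigl((\M\times\C)\setminus(N\times0)\bigr)/\C^* .$$
Here $\M\subset\cM$ is the image of $\M\times1$, and $Z$ is given by $t=0$.

A power of $\K_i$ descends to $\M_i$. Indeed, a one-parameter group of
automorphisms of a polystable pair splits $\ad E$ into Higgs summands $V_j$ of
degree zero. It acts on $\det R\Gamma$ with exponent
$\sum j\chi(V_j)=(1-g)\sum j\rk V_j=0$. So the identity components of the
stabilizers act trivially, and Kempf's descent lemma
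\cite[Th\'eor\`eme 2.3]{drezet-narasimhan} applies to a power.

The action of $\C^*$ does not change $E$, and this gives $\K_i$ a linearization,
which we always use. The action of $\Gamma_i$ does not change $\ad E$, so $\K_i$
descends further to a $\Q$-line bundle on $\M_i/\Gamma_i$. Pulling back along the
finite map $\M\to\prod\M_i/\Gamma_i$, we define
$$\calL_q=\sum a_i\K_i\qquad\mbox{for }q=\sum a_i\kappa_i .$$

\begin{proposition}\label{class}
The map $q\mapsto\calL_q$ is an isomorphism $Q\to\Cl(\M)_\Q$. The class $\calL_q$
is ample if and only if $q>0$. It is semiample if $q\geq0$, and otherwise no
positive multiple has a nonzero section. Every normal projective variety $Y$
birational to $\M$ has $H^1(Y,\calO_Y)=0$.
\end{proposition}

\begin{proof}
We first show that $\dim\Cl(\M_i)_\Q\leq1$. The pairs with $E$ stable form a
vector bundle over the stack of stable bundles. This is a smooth stack with
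finite stabilizers and Picard group of rank at most one. So its coarse space has
class group of rank at most one, which proves the claim outside the excluded
case. In that case the rational Picard group of the resolution injects into
$H^2$, because $b_1=0$. It thus has dimension at most two. An exceptional divisor
is a nonzero element in the kernel of the surjection onto $\Cl(\M_i)_\Q$, and the
claim follows again.

As $\K_i$ is ample on $\N_i$, it spans $\Cl(\M_i)_\Q$, and an ample class on
$\M_i$ is a positive multiple of it. Hence $\K_i$ is ample on $\M_i$.

A smooth projective model of $\M_i$ now has Picard group of finite rank, so its
Picard variety is trivial. Therefore $\Cl(\prod\M_i)=\bigoplus\Cl(\M_i)$.
Pullback to $\prod\M_i$ is injective on $\Cl(\M)_\Q$, and the first assertion
follows. For the same reason a resolution of $Y$ has trivial Picard variety, and
$H^1(Y,\calO_Y)$ injects into its $H^1(\calO)=0$.

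By construction $\calL_q$ is semiample for $q\geq0$ and ample for $q>0$. The
complete curves in the Hitchin fibres of the $i$-th factor sweep out a dense
subset of $\prod\M_i$, and the degree of $\calL_q$ on them has the sign of $a_i$.
This gives the remaining assertions.
\end{proof}

\section{Weights on the nilpotent cone $N$}
\label{nilpotent}

\begin{theorem}\label{weights}
For every fixed point $x\in\M$ and every $q\geq0$,
$$0\leq w_q(x)\leq c(q).$$
There is a fixed point $x^{\rm top}$ with $w_q(x^{\rm top})=c(q)$ for all $q$.
\end{theorem}

Fixed points of $\M$ lift to fixed points of $\prod\M_i$, and weights add. So in
this section we assume that $\g$ is simple and that $q$ is the Killing form,
written $(\ ,\ )$. We write $|u|^2=(u,u)$ when $\ad u$ has real eigenvalues.

Let $x=(E,\Phi)$ be a polystable fixed point. The group of pairs consisting of
$\lambda\in\C^*$ and an isomorphism $(E,\lambda\Phi)\to(E,\Phi)$ maps onto
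$\C^*$. Hence these isomorphisms may be taken of the form $\lambda^\zeta$, after
a finite cover of $\C^*$. Here $\zeta\in H^0(\ad E)$ is semisimple with rational
eigenvalues, and $[\zeta,\Phi]=-\Phi$. The eigenbundles of $\zeta$ give
$$\ad E=\bigoplus_jV_j,\qquad \ad\Phi:V_j\to V_{j-1}\otimes K_\Sigma .$$
The element $\lambda^\zeta$ acts on $\det R\Gamma(\ad E)$ with exponent
$\sum j\chi(V_j)$, and $\sum j\rk V_j=0$. Thus
\begin{equation}\label{w}
w(x)=\sum_jj\deg V_j .
\end{equation}

Let $e\in\g$ be the value of $\Phi$ at a general point of $\Sigma$, in some
trivialization. It is nilpotent. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple,
with $h=0$ if $e=0$. The next lemma is a form of the Arakelov--Milnor inequality
of \cite{bcgt}. We include a proof in our normalization.

\begin{lemma}\label{arakelov}
$0\leq w(x)\leq(2g-2)\,|h/2|^2$.
\end{lemma}

\begin{proof}
The subbundles $\bigoplus_{j\leq k}V_j$ are $\Phi$-invariant, so their degrees
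are at most zero. Summation by parts in (\ref{w}) gives $w(x)\geq0$.

Over the function field of $\Sigma$, decompose $\ad E$ into homogeneous Jordan
strings for $\ad\Phi$. Let the $k$-th string have length $m_k$ and occupy the
degrees $c_k+j$, for $j=-\frac{m_k-1}2,\dots,\frac{m_k-1}2$. Order the strings so
that $c_1\geq c_2\geq\cdots$. The first $k$ strings generate a graded invariant
subbundle $F_k$. The quotient $F_k/F_{k-1}$ is a sum of line bundles $I_{k,j}$
with nonzero maps $I_{k,j}\to I_{k,j-1}\otimes K_\Sigma$. We have
$$w(x)=\sum_kc_k\deg(F_k/F_{k-1})+\sum_{k,j}j\deg I_{k,j}.$$
The first sum equals $\sum(c_k-c_{k+1})\deg F_k$, which is at most zero by
semistability. For $j>0$ we have $\deg I_{k,j}-\deg I_{k,-j}\leq2j(2g-2)$. So the
second sum is at most $(2g-2)\sum_{k,j}j^2$. The numbers $j$ are the eigenvalues
of $\ad(h/2)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{gap}
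If $e$ is not regular, then $|h/2|^2\leq|\rho|^2-(\rho,\varpi_\alpha)$ for every
fundamental coweight $\varpi_\alpha$.
\end{lemma}

\begin{proof}
Let ${\mathfrak n}_\alpha$ be the sum of the positive root spaces other than
that of the simple root $\alpha$. The union of its conjugates is the closure of
the subregular orbit, which contains every non-regular nilpotent
\cite[\S\S4.2, 7.1]{collingwood}. So we may take $e\in{\mathfrak n}_\alpha$. Put
$u=\rho-\varpi_\alpha$. Every root of ${\mathfrak n}_\alpha$ is at least $1$ on
$u$. Hence $\ad e$ raises by at least $1$ the decreasing filtration of $\g$ by
eigenvalues of $u$.

We claim that $|h/2|\leq|u|$. This is the optimality of $h$ in the sense of
Kempf \cite{kempf}, and it can be seen as follows. Let ${\rm gr}^k$, of dimension
$d_k$, be the graded pieces of the decreasing filtration by eigenvalues of $h$.
The filtration by $u$ induces one on each ${\rm gr}^k$. Let $\sigma_k$ be the sum
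of its jumps, with multiplicities. For $k>0$ the isomorphism
$(\ad e)^k:{\rm gr}^{-k}\to{\rm gr}^k$ gives $\sigma_k-\sigma_{-k}\geq kd_k$. The
jumps on all the ${\rm gr}^k$ together are the eigenvalues of $\ad u$. By the
Cauchy--Schwarz inequality,
$$|h/2|^2=\sum_{k>0}\frac{k^2d_k}2\leq\sum_{k\in\Z}\frac k2\,\sigma_k
\leq|h/2|\,|u| .$$
This proves the claim. Finally
$|u|^2=|\rho|^2-(\rho,\varpi_\alpha)-(u,\varpi_\alpha)$, and
$(u,\varpi_\alpha)\geq0$ because both coweights are dominant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weights}]
The lower bound is in Lemma~\ref{arakelov}. Suppose that $e$ is not regular. The
coweight $\varpi$ is zero or fundamental, so the two lemmas give
$$w(x)\leq(2g-2)\bigl(|\rho|^2-(\rho,\varpi)\bigr)
\leq(2g-2)|\rho|^2-(\rho,\varpi).$$

Suppose that $e$ is regular. Then $\zeta+h/2$ centralizes $e$, so it lies in the
nilradical of the Borel subalgebra containing $e$. As $h$ is regular, $\zeta$ is
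conjugate to $-h/2$, hence to $\rho$. The conjugacy class of $\zeta$ is constant
on $\Sigma$. So $\zeta$ reduces the adjoint principal bundle to the maximal
torus, and becomes $\rho$ in this reduction.

Let $\nu$ be the degree of the reduction. It is a coweight in the class $\delta$,
and the root line bundles have $\deg E_\alpha=\alpha(\nu)$. By (\ref{w}),
$w(x)=(\rho,\nu)$. The field $\Phi$ is a sum of sections of
$E_{-\alpha}\otimes K_\Sigma$ over the simple roots. They are all nonzero, since
$e$ is regular. Hence $\mu=(2g-2)\rho-\nu$ is dominant. It lies in the class
$-\delta$, because $2\rho$ is a sum of coroots. So $\mu-\varpi$ is a sum of
positive coroots, and
$$w(x)=(2g-2)|\rho|^2-(\rho,\mu)\leq(2g-2)|\rho|^2-(\rho,\varpi).$$

To attain equality, choose $p\in\Sigma$. Take the torus bundle with
$E_\alpha=K_\Sigma(-\alpha(\varpi)p)$ for each simple root $\alpha$, and let
$\Phi$ be the sum of the canonical sections of
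$E_{-\alpha}\otimes K_\Sigma=\calO(\alpha(\varpi)p)$. Here
$\nu=(2g-2)\rho-\varpi$. The type is therefore $\delta$, and the bundle lifts to
a bundle with the prescribed $\Lambda$. A regular nilpotent lies in a unique
Borel subalgebra. So the only $\Phi$-invariant parabolic reductions are the
standard ones containing the negative Borel subgroup. The adjoint bundles of the
proper ones have negative degree, because $\alpha(\nu)\geq2g-3>0$ for all simple
$\alpha$. Thus the pair is stable, and it is the required $x^{\rm top}$.
\end{proof}

\begin{remark}
The extremal pairs belong to the very stable Higgs bundles of Hausel and Hitchin
\cite{hausel-hitchin} and Gonz\'alez \cite{gonzalez}. Minuscule coweights appear
there in the criterion for very stability.
\end{remark}

\begin{corollary}\label{toporbit}
There is a point $y^{\rm top}\in\M\setminus N$ whose limit at zero is
$x^{\rm top}$.
\end{corollary}

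\begin{proof}
Apply Lemma~\ref{upward}. If the resulting point were in $N$, then by
Lemma~\ref{sections} its limit at infinity would have weight greater than $c(q)$
for $q>0$.
\end{proof}

\section{The projective geometry of $Z$ and $\cM$}
\label{kompakt}

We begin with the structure of $\cM$ near its boundary.

\begin{proposition}\label{boundary}
The divisor $Z\subset\cM$ is tame. Along it $\omega$ has a double pole, and the
divisor of $\omega^n$ is $-(n+1)Z$.
\end{proposition}

\begin{proof}
Let $a\in\calO(\M)$ have weight $m>0$, and put $S=\{a=1\}\subset\M$. The action
map $S\times\C^*\to\M$ is \'etale, so $S$ is normal. The open set $a\neq0$ of
$\cM$ is $(S\times\C)/\mu_m$, and such sets cover $Z$. An element of $\mu_m$
which fixes a component of $S\times0$ pointwise fixes an open subset of $\M$. It
is then trivial, since $\omega$ has weight one. So $Z$ is tame.

The chart maps $(x,t)$ to $t^{-1}x\in\M$ for $t\neq0$. As $\theta$ has weight one
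and $\theta(\xi)=0$, its pullback is $t^{-1}\alpha$ with $\alpha=\theta|_S$. Hence
$$\omega=d(t^{-1}\alpha),\qquad
\omega^n=-n\,t^{-n-1}\,dt\wedge\alpha\wedge(d\alpha)^{n-1}.$$
The form $\alpha\wedge(d\alpha)^{n-1}$ has no zeros on the smooth locus of $S$,
because $\omega$ is symplectic for $t\neq0$.
\end{proof}

We treat the two quotients together. Let $X$ be $\M$ or $\M\times\C$, and write
$N$ also for $N\times0$. Thus $V=(X\setminus N)/\C^*$ is $Z$ or $\cM$. In both
cases the fixed points of $X$ are those of $\M$.

The stabilizers on $X\setminus N$ are finite, so every pair $(\calL_q,b)$
descends to a $\Q$-line bundle on $V$. This is the class $\calL_q+bL$ of
Section~\ref{results}. On $\cM$ the section $t$ shows that $L$ is indeed the
class of $Z$. Since $N$ has codimension at least $n\geq3$, for sufficiently
divisible $k$ we have
\begin{equation}\label{H0}
H^0\bigl(V,k(\calL_q+bL)\bigr)=H^0(X,k\calL_q)_{kb}.
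\end{equation}

\begin{lemma}\label{base}
For $q\geq0$, the stable base locus of $\calL_q+bL$ is the image of
$$\{x\in X\setminus N:\ w_q(x_0)>b\}.$$
It is all of $V$ if $b<0$, and it has codimension at least two if $b\geq0$. It is
empty if and only if $b\geq c(q)$.
\end{lemma}

\begin{proof}
The description follows from (\ref{H0}) and Lemma~\ref{sections}. The case $b<0$
and the criterion for emptiness follow from Theorem~\ref{weights} and
Corollary~\ref{toporbit}.

For $b\geq0$ it suffices to show that the set $W=\{x\in\M:w_q(x_0)>0\}$ contains
no divisor. It is closed by Lemma~\ref{sections}. It is invariant, and it is
disjoint from $\N$ by (\ref{w}). Suppose that $\Delta$ is a divisorial component.
By Proposition~\ref{class} a multiple of $\Delta$ is the divisor of a section of
some $\calL_{q'}$. This section has no zero on $\N$, so $q'=0$. It is therefore a
nonconstant function with invariant divisor. All units on $\M$ are constant, so
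the function is homogeneous, of positive weight. But then it vanishes on $\N$, a
contradiction.
\end{proof}

We use the following results of Hu and Keel \cite[1.10, 1.11, 2.9]{hu-keel}. A
normal $\Q$-factorial projective variety with $\Pic_\Q=N^1_\Q$ is a Mori dream
space if and only if its Cox ring is finitely generated. On such a variety nef
classes are semiample. Its movable cone is the union of the nef cones of its
small $\Q$-factorial projective modifications, and these are the Mori chambers
inside the movable cone.

\begin{proof}[Proof of Theorems~\ref{ample} and~\ref{dream}]
{\em Divisor classes.} By Section~\ref{quotients}, $V$ is normal and projective.
A Weil divisor on $V$ gives an invariant divisor on $X$. By
Proposition~\ref{class} a multiple of it is the divisor of a rational section of
some $\calL_q$. The units on $X$ are constant, so this section is homogeneous.
Thus the divisor is $\Q$-Cartier with class of the form $\calL_q+bL$. If such a
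class is trivial, then $q=0$, and $b=0$ because there is no unit of nonzero
weight. Since $H^1(V,\calO_V)=0$, we obtain $Q\oplus\Q=\Pic(V)_\Q=N^1(V)_\Q$. The
canonical class of $\cM$ is given by Proposition~\ref{boundary}.

{\em Finite generation.} Choose $m$ such that each $m\K_i$ is a globally
generated line bundle on $X$. As $X$ is projective over an affine variety, the
ring
$$\bigoplus_{a_1,\dots,a_s\geq0}H^0\Bigl(X,\sum a_im\K_i\Bigr)$$
is finitely generated. Indeed it is the section ring of the globally generated
line bundle $\calO(1)$ on the bundle of rank one quotients of $\bigoplus m\K_i$.
By Proposition~\ref{class}, allowing negative $a_i$ adds nothing. The ring is
also graded by weight. By (\ref{H0}) a Cox ring of $V$ is obtained by restricting
the degrees to a sublattice of finite index in $\Z^{s+1}$. It is therefore
finitely generated, and $V$ is a Mori dream space.

{\em The cones.} Proposition~\ref{class} and Lemma~\ref{base} show that the
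effective and movable cones are both $\{q\geq0,\ b\geq0\}$. They also show that
the semiample classes are those with $q\geq0$ and $b\geq c(q)$. These form the
nef cone, and its interior is the ample cone. This proves Theorem~\ref{ample}.

{\em The chambers.} Let $\calC$ be a connected component of the complement of the
hyperplanes $b=w_q(x)$ in the real cone $\{q>0,\ b>0\}$. The set (\ref{stable})
is the same for all rational $(q,b)\in\calC$. Call it $X^\calC$, and put
$V^\calC=X^\calC/\C^*$. By Lemma~\ref{base} the complement of $X^\calC$ has
codimension at least two. So $V^\calC$ is a small projective modification of $V$,
and it is $\Q$-factorial by the argument used for $V$. All classes in $\calC$ are
ample on $V^\calC$. Hence every Mori chamber is a union of closures of such
components.

Mori chambers are convex, so it remains to separate two components $\calC^+$ and
$\calC^-$ with a common facet. Let the facet lie in $b=w_q(x)$, with $\calC^+$ on
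the side $b>w_q(x)$. Take $y$ as in Lemma~\ref{upward}. In the interior of the
facet we have $b=w_q(y_0)<w_q(y_\infty)$, so $y\in X^{\calC^+}$. By
Lemma~\ref{sections} every section of a class in $\calC^-$ vanishes at $y$. These
classes are therefore not ample on $V^{\calC^+}$.
\end{proof}

\begin{example}
Take trace-free Higgs bundles of rank $r$ with fixed determinant of degree $d$,
where $0\leq d<r$. Let $\Theta$ be the determinant class which restricts to the
ample generator of $\Pic(\N)$. Then $\K=2\gcd(r,d)\,\Theta$ by
\cite{drezet-narasimhan}. The Killing form is $2r\tr$, and
$\tr(\rho^2)=r(r^2-1)/12$ and $\tr(\rho\varpi)=d(r-d)/2$. So $a\Theta+bL$ is ample
on $\cM$, or on $Z$, if and only if $a>0$ and
$$\frac ba>\frac r{\gcd(r,d)}
\left(\frac{(g-1)\,r(r^2-1)}6-\frac{d(r-d)}2\right).$$
If $r$ and $d$ are coprime, the projective manifolds $P(T^*_\N)$ and
$P(T^*_\N\oplus\calO_\N)$ are isomorphic in codimension one to $Z$ and $\cM$. They
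are therefore Mori dream spaces as well.

For $r=2$ and $d=1$ the condition is $b>(2g-3)a>0$. Its sufficiency is implicit
in the family of K\"ahler forms of \cite{hausel}. The fixed points outside $\N$
have $\deg V_1=1,3,\dots,2g-3$ \cite{hitchin1}, so the walls are
$b/a=1,3,\dots,2g-3$. Consequently the $g$ symplectic cuts
$\cM_0,\dots,\cM_{g-1}$ of \cite{hausel} are all the small $\Q$-factorial
projective modifications of $\cM$.
\end{example}

\begin{remark}
Semisimplicity is necessary in Theorem~\ref{dream}. If a reductive group has a
centre of positive dimension, then $\cM$ maps onto the Jacobian of $\Sigma$. So it
is not a Mori dream space.
\end{remark}

Now let $\M$ be a component of the moduli space of $G$-Higgs bundles for a
semisimple group $G$. Let $\cM_{dR}=\M_{dR}\cup Z$ be Simpson's compactification
of the corresponding moduli space of flat connections. By
\cite[Theorem 3.2]{felisetti-mauri}, the moduli of $\lambda$-connections give a
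projective family over $\C$ with central fibre $\cM$ and all other fibres
$\cM_{dR}$. The classes $\calL_q+bL$ are defined on this family by the same
descent as above.

\begin{corollary}
On $\cM_{dR}$ the class $\calL_q+bL$ is ample if and only if $q>0$ and $b>c(q)$.
The class $L$ is nef and not semiample. In particular $\cM_{dR}$ is not a Mori
dream space.
\end{corollary}

\begin{proof}
The condition is necessary, by restriction to $Z$. It is sufficient because
ampleness is open in a proper family. Hence $L$ is a limit of ample classes.

Suppose that $L$ is semiample. The associated morphism maps $Z$ onto an ample
divisor in its image, and $Z$ is the whole preimage of this divisor. By
(\ref{H0}) the divisor has dimension $n-1$, so the image has dimension $n$. A
general fibre is then a complete subvariety of $\M_{dR}$ of dimension $n$. This
is impossible, since $\M_{dR}$ is biholomorphic to an affine character variety.
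\end{proof}

\section{Uniqueness of the compactification}
\label{uniqueness}

Proposition~\ref{boundary} gives the last sentence of Theorem~\ref{unique}. From
now on $Y$, $D$ and $\ell$ are as in that theorem. The divisor of $\omega^n$ on
$Y$ is a multiple of $D$, and $D$ is not numerically trivial. So $\omega^n$ has a
pole of order exactly $n\ell+1$.

The alternatives (a) and (b) enter only through the following lemma.

\begin{lemma}\label{injective}
The restriction $H^1(Y,\calO((\ell-1)D))\to H^1(\M,\calO_\M)$ is injective.
\end{lemma}

\begin{proof}
In case (a) the first group is zero by Proposition~\ref{class}.

In case (b) the divisor $D$ is nef. Its Iitaka dimension is $n$, the
transcendence degree of $\calO(\M)$. On a common resolution of $Y$ and $\cM$, the
pullbacks of $D$ and $Z$ are nef, effective and have the same support. Each is
bounded by a multiple of the other, so they have the same numerical dimension.
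This is $n$, because $Z$ is semiample of Iitaka dimension $n$. Thus $D$ is nef
and abundant.

Kawamata's theorem \cite[Theorem 6.1]{kawamata} implies that a nef and abundant
anticanonical divisor on a log terminal projective variety is semiample. So $D$
is the pullback of an ample $\Q$-divisor by a surjection $\pi:Y\to B$, and $\M$ is
the preimage of a dense open subset of $B$. Put $F=(\ell-1)D$. This is an
integral $\Q$-Cartier divisor, and $F-K_Y$ is the pullback of an ample
$\Q$-divisor. For such $F$ on a log terminal variety, Koll\'ar's theorems
\cite[Chapter 10]{kollar} say that the sheaves $R^i\pi_*\calO(F)$ are torsion free
and have no higher cohomology. By the Leray sequence $H^1(Y,\calO(F))$ injects
into $H^0(B,R^1\pi_*\calO(F))$. A class which vanishes on $\M$ gives a torsion
section, and so it is zero.
\end{proof}

\begin{lemma}\label{primitive}
There is $f\in\calO(\M)$ such that $\theta-df$ has a pole of order at most $\ell$
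along $D$.
\end{lemma}

\begin{proof}
Work in a chart $\tilde Y/H$. As $\tilde D$ is Cartier, $\tilde Y$ is smooth at
each smooth point of $\tilde D$. Near such a point $\theta$ is a meromorphic form
with poles only on $\tilde D$. Choose a local product decomposition with
$\tilde D=\{t=0\}$, and write
$$\theta=\sum_{j\leq k}t^{-j}\Bigl(a_j\frac{dt}t+\alpha_j\Bigr),$$
with functions $a_j$ and $1$-forms $\alpha_j$ on $\tilde D$. One integer
$k\geq\ell$ serves for all points. Put $f=-\sum_{j\geq1}a_jt^{-j}/j$. Then
$\theta-df$ is the sum of a logarithmic form and $\sum_{j\geq1}t^{-j}\alpha'_j$,
for certain $1$-forms $\alpha'_j$ on $\tilde D$. In $\omega=d(\theta-df)$ the
coefficient of $t^{-j-1}dt$ is $-j\alpha_j'$. So $\alpha'_j=0$ for $j>\ell$, and
$f$ solves the problem locally.

Any two local solutions differ by a function with a pole of order at most
$\ell-1$. They therefore define an $H$-invariant section of
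$$\calO(k\tilde D)/\calO((\ell-1)\tilde D)$$
over the smooth locus of $\tilde D$. This sheaf is an iterated extension of line
bundles on the normal space $\tilde D$. So the section extends uniquely over all
of $\tilde D$. Taking invariants and using GAGA, we obtain a global section of
$\calO(kD)/\calO((\ell-1)D)$ on $Y$.

The obstruction to lifting it to $H^0(Y,\calO(kD))$ lies in
$H^1(Y,\calO((\ell-1)D))$ and vanishes on $\M$. By Lemma~\ref{injective} a lift
exists, and it is the required function.
\end{proof}

\begin{proposition}\label{valuation}
The valuations $\ord_D$ and $\ord_Z$ of the function field of $\M$ coincide.
\end{proposition}

\begin{proof}
Let $\theta'=\theta-df$ be as in Lemma~\ref{primitive}, and define a vector field
$\xi'$ by $i_{\xi'}\omega=\theta'$. Near a general point of $D=\{t=0\}$, let
$\equiv$ denote equality modulo $t$ times logarithmic forms or vector fields.
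There is a $1$-form $\alpha$ on $D$ with
$$t^\ell\theta'\equiv\alpha,\qquad
t^\ell\omega\equiv-\ell\,\frac{dt}t\wedge\alpha+d\alpha .$$
The form $(t^\ell\omega)^n$ has a pole of order exactly one. So $t^\ell\omega$ is
nondegenerate as a logarithmic form. Hence $\xi'$ is a logarithmic vector field,
and
\begin{equation}\label{euler}
\xi'\equiv-\frac1\ell\,t\frac{\partial}{\partial t}.
\end{equation}
By normality $\xi'$ is a global vector field on $Y$. Its flow $\psi_\tau$ consists
of automorphisms of $Y$ which preserve $D$, and hence $\M$.

We claim that $\xi'=\xi$. Let $\phi_\tau$ be the flow of $\xi$. The difference
$\xi'-\xi$ is the Hamiltonian field of a global function. Such a function is
constant on the components of the Hitchin fibres, which are Lagrangian. So
$\xi'$ and $\xi$ act in the same way on $\calO(\M)$, and $\phi_{-\tau}\psi_\tau$
acts trivially on $\calO(\M)$. It therefore preserves each component $P$ of a
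general Hitchin fibre. Being connected to the identity, it acts on $P$ by a
translation.

Choose an ample line bundle $H$ on $Y$ whose restriction to $\M$ is
$\C^*$-linearized. This is possible after taking a power. The group $\Pic(Y)$ is
discrete by Proposition~\ref{class}, so $\psi_\tau^*H\cong H$. Our translations
thus preserve the ample line bundle $H|_P$. Only finitely many translations do
so. By continuity in $\tau$ they are all trivial, which proves the claim.

Let $u$ be a nonzero rational function of weight $w$, so that $\xi u/u=w$. By
(\ref{euler}) the restriction of $\xi u/u$ to $D$ is $-\ord_D(u)/\ell$. Thus
$\ord_D(u)=-\ell w$. The charts of Proposition~\ref{boundary} give
$\ord_Z(u)=-w$. Since $\M$ has an invariant affine open subset, every rational
function is a quotient of two finite sums of homogeneous ones. In each sum we may
take the weights to be distinct, and then the orders are distinct. Therefore
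$\ord_D=\ell\ord_Z$. Both valuations have value group $\Z$, so $\ell=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
By Proposition~\ref{valuation} the identity of $\M$ identifies $Y$ with $\cM$ in
codimension one. Let $H$ be ample on $Y$, and let $\calL_q+bL$ be its transform
on $\cM$. The two classes have the same section ring, and the sections of a
multiple embed $\M$. Proposition~\ref{class} gives $q>0$. The point $y^{\rm top}$
of Corollary~\ref{toporbit} is not a base point, so $b\geq c(q)$ by
Lemma~\ref{base}.

Suppose that $b=c(q)$. A section of $k(\calL_q+bL)$ is a sum
$\sum_{j\geq0}s_jt^j$, where $s_j\in H^0(\M,k\calL_q)$ has weight $kc(q)-j$. By
Lemma~\ref{sections}, $s_j(y^{\rm top})=0$ for $j>0$. So all these sections are
constant along $y^{\rm top}\times\C^*$. The image of this curve in $\M\subset\cM$
is the orbit of $y^{\rm top}$, which is thus contracted. This is a contradiction.

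Hence $b>c(q)$, and the class is ample by Theorem~\ref{ample}. Both $Y$ and $\cM$
are then the $\Proj$ of the same ring.
\end{proof}

\begin{example}
We return to rank two and odd degree, where $\M$ is smooth and $n=3g-3$.

1. The condition on $K_Y$ is needed. Let $a$ be a general linear function of
$\det\Phi$, so that $a$ has weight two. Put
$$X=\{(x,z,t)\in\M\times\C^2:\ a(x)=zt\},$$
with $z$ and $t$ of weight one. Then $Y=(X\setminus(N\times0))/\C^*$ is a
projective compactification of $\M=\{t\neq0\}$. By Bertini's theorem the
hypersurface $\{a=0\}\subset\M$ is smooth outside $N$, which has codimension
$n-1\geq2$ in it. So it is normal. It is connected, since all its points flow
into the connected set $N$. Taking slices as in Proposition~\ref{boundary}, we
see that $D=\{t=0\}$ is a tame prime divisor and that $\omega$ has at most a
double pole on it. The divisor $D$ is also semiample. However, the residue of
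$\omega^n\wedge dz\wedge dt/(a-zt)$ has weight $n$. Thus $-K_Y=nD$, and $Y$ is a
different compactification from $\cM$.

2. The irreducibility of the boundary is needed in case (a). At a general point
of $Z$, Darboux's theorem gives coordinates on $\cM$ in which
$$\theta=t^{-1}\Bigl(dz+\sum_{i=1}^{n-1}u_i\,dv_i\Bigr).$$
Blow up this point with weight $3$ for $t$, weight $2$ for $z$ and weight $1$ for
each $u_i$ and $v_i$. Along the exceptional divisor $\omega$ has a double pole,
and $\omega^n$ has order $-3(n+1)+(2n+2)=-(n+1)$. We obtain a projective orbifold
compactification with two boundary components, each of which satisfies the two
conditions on the poles with $\ell=1$.
\end{example}

\end{document}
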